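\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\kk{\Bbbk}
\newcommand\m{\mathfrak{m}}
\newcommand\bK{\mathcal{K}}
\newcommand\bC{\mathcal{C}}
\newcommand\ext{{\textstyle\bigwedge}}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\st{st}
\DeclareMathOperator\cost{cost}
\DeclareMathOperator\rk{rank}

\begin{document}

\title{Face rings and face numbers of complexes with arbitrary
isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Hilbert function of every Artinian reduction of the face
ring of a simplicial complex with isolated singularities. Let $h'$ be the
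Hilbert function of a generic Artinian reduction. We prove that $h'-h$ is
the same for all triangulations of a compact polyhedron if and only if its
singularities are isolated. For any complex, $h'-h$ is determined by the
underlying space and the triangulation of its singular set. We answer a
question of Miller, Novik and Swartz in the negative by exhibiting
PL-homeomorphic normal pseudomanifolds with equal $f$-vectors and different
$h'$-vectors.

As an application, we extend the lower bound theorem of Novik and Swartz to
all pseudomanifolds with isolated singularities of dimension at least four.
In characteristic two we also obtain Macaulay inequalities for the higher
$g$-numbers, and we remove their bound on the number of singularities in
dimension three.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification.}
05E45, 13F55, 05E40, 13D45

\section{Introduction}

Most applications of commutative algebra to face enumeration begin by
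computing the Hilbert function of an Artinian reduction of the face ring.
For Cohen--Macaulay complexes Stanley showed that it is the $h$-vector
\cite{St}. For Buchsbaum complexes Schenzel showed that it differs from the
$h$-vector by a linear combination of Betti numbers \cite{Sch}. Miller,
Novik and Swartz \cite[Section 4]{MNS} asked whether, for an arbitrary
complex, the Hilbert function $h'$ of a generic Artinian reduction is
determined by the $f$-vector and the homeomorphism type. Novik and Swartz
\cite{NS} proved that for complexes with isolated singularities $h'-h$ is
an invariant of the PL type. They computed it when the singularities are
homologically isolated, when the depth is at least the dimension of the
complex, and in dimension two. In the first case they deduced a lower bound
on $g_2$ for pseudomanifolds. Sawaske \cite{Saw} studied singularities that
are not homologically isolated by means of quasi-Buchsbaum rings, and noted
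that the general formula was unknown. Here we find that formula and settle
the question of \cite{MNS}.

After reviewing the necessary background, in Section~\ref{s:formula} we
compute the Hilbert function for all complexes with isolated singularities
and all linear systems of parameters (Theorem~\ref{formula}). In
Section~\ref{s:homeo} we show that $h'-h$ is independent of the
triangulation of a space \emph{exactly} when its singularities are isolated
(Theorem~\ref{iff}). No PL hypothesis is needed. In fact, for every complex
$h'-h$ depends on the triangulation only through its restriction to the
singular set (Theorem~\ref{relative}). Section~\ref{s:examples} contains
counterexamples to the question of \cite{MNS} of the smallest possible
dimension, both among pure complexes and among normal pseudomanifolds. All
of these results hold over every infinite field. The last two sections
concern lower bounds. We prove the inequality of \cite{NS} for $g_2$ without
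homological isolation in dimensions four and higher, and observe that this
is impossible in dimension three. Under a restriction on the field, we treat
the higher $g$-numbers as well, and allow any number of homologically
isolated singularities in dimension three. We do not settle the latter case
in odd characteristic.

\section{Preliminaries}

We refer to \cite{BH, St} for undefined terminology. Throughout, $\kk$ is an
infinite field, and (co)homology has coefficients in $\kk$ unless we say
otherwise.

\subsection{Simplicial complexes}
Let $\Delta$ be a simplicial complex of dimension $d-1\geq1$ with vertex set
$V$ and geometric realization $\|\Delta\|$. We write $h_i=h_i(\Delta)$ for
its $h$-numbers, $g_i=h_i-h_{i-1}$, and $\beta_j(\Delta)$ for its reduced
Betti numbers. For a face $F$, let $\lk F$ and $\st F$ be its link and closed
star, let $\cost F=\{G\in\Delta: G\not\supseteq F\}$, and put
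$$H^j_F(\Delta)=H^j(\Delta,\cost F)\cong\tilde H^{j-|F|}(\lk F).$$
For $F=\emptyset$ this means $\tilde H^j(\Delta)$. Inclusion induces maps
$\iota^j_v:H^j_{\{v\}}(\Delta)\to H^j_\emptyset(\Delta)$. If $x$ is a point
in the relative interior of $F$, then
$H^j_F(\Delta)\cong H^j(\|\Delta\|,\|\Delta\|-x)$.

A nonempty face $F$ is \emph{singular} if $H^j_F(\Delta)\neq0$ for some
$j<d-1$. We then also call the points of its relative interior singular;
this notion is topological. The complex $\Delta$ has \emph{isolated
singularities} if all of its singular faces are vertices. For pure complexes
this is the definition of \cite{NS}. The singularities are
\emph{homologically isolated} if in addition, for each $j<d-1$, the images of
the maps $\iota_v^j$, $v\in V$, are independent subspaces. A
\emph{pseudomanifold with isolated singularities} is a pure complex whose
edge links are $\kk$-homology spheres.

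\subsection{Face rings}
Let $S=\kk[x_v:v\in V]$, let $\m$ be its irrelevant ideal, and let
$R=\kk[\Delta]$ be the face ring. We consider sequences
$\Theta=(\theta_1,\dots,\theta_r)$ of linear forms with
$\dim_\kk R/\Theta R<\infty$. If $r=d$, then $\Theta$ is a \emph{linear
system of parameters} (l.s.o.p.), and we write
$\kk(\Delta,\Theta)=R/\Theta R$. For a generic l.s.o.p.\ we set
$h'_i(\Delta)=\dim_\kk\kk(\Delta,\Theta)_i$.

Let $E=\kk^r$, placed in degree one. Let $p_v\in E^*$ be the vector of
coefficients of $x_v$ in $\theta_1,\dots,\theta_r$, and let $E_v=\ker p_v$.
For each face $F$ the vectors $p_v$, $v\in F$, are linearly independent. The
Koszul complex of a graded $S$-module $M$ is $\ext E\otimes M$, with
differential $\sum_v(\text{contraction with }p_v)\otimes x_v$. We denote its
homology by $H_q(\Theta;M)$. Taking Euler characteristics gives
\begin{equation}\label{euler}
\sum_{q\geq0}(-1)^q\dim_\kk H_q(\Theta;R)_i=
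\begin{cases}h_i&\text{if }r=d,\\ g_i&\text{if }r=d+1.\end{cases}
\end{equation}

For a cochain complex $M^\bullet$ of graded modules, $H_q(\Theta;M^\bullet)$
is the homology of the total complex in which $\ext^pE\otimes M^a$ has
homological degree $p-a$. Quasi-isomorphisms induce isomorphisms on this
homology, and short exact sequences induce long exact sequences. If
$M^\bullet$ has cohomology only in degree $a$, then
$H_q(\Theta;M^\bullet)\cong H_{q+a}(\Theta;H^a(M^\bullet))$, which vanishes
for $q>r-a$.

\subsection{Local cohomology}
The modules $H^a_\m(R)$ are computed by the $\Z^V$-graded \v Cech complex
$\check C^a=\bigoplus_{|F|=a}R_{x_F}$. We use its description due to Hochster
and Gr\"abe (see \cite[Section 5.3]{BH} and \cite{Gr}). The components whose
degree has a positive entry form an exact subcomplex of $S$-modules. Let $L$
be the quotient. If $u\in\N^V$ has support $s(u)\in\Delta$, then
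$$L^a_{-u}=C^{a-1}(\Delta,\cost s(u)),$$
where $C^\bullet$ denotes simplicial cochains, augmented if $u=0$. All other
components of $L$ vanish. Multiplication by $x_v$ on $L_{-u}$ is zero if
$u_v=0$, and is the natural inclusion otherwise. In particular,
$H^a_\m(R)_{-u}=H^{a-1}_{s(u)}(\Delta)$.

For $F\neq\emptyset$ the forms $\Theta$ generate the unit ideal of $R_{x_F}$,
so the Koszul complex of $R_{x_F}$ is exact. Hence the maps
$R\leftarrow\check C\to L$ induce isomorphisms of graded $S$-modules
\begin{equation}\label{RL}
H_q(\Theta;R)\cong H_q(\Theta;L).
\end{equation}

\section{Isolated singularities}\label{s:formula}

In this section $\Delta$ has isolated singularities. For $0\leq j\leq d-2$
consider the map
$$\bigoplus_{v\in V}\ext^iE_v\otimes H^j_{\{v\}}(\Delta)
\longrightarrow \ext^iE\otimes H^j_\emptyset(\Delta),\qquad
(\xi_v\otimes s_v)_v\mapsto\sum_v\xi_v\otimes\iota^j_v(s_v).$$
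Let $\bK_i^j$ and $\bC_i^j$ be the dimensions of its kernel and cokernel. For
all other $j$ we set $\bK_i^j=\bC_i^j=0$. These numbers depend on $\Theta$,
but their difference depends only on $r$: for $0\le j\leq d-2$,
$$b_i^j:=\bC_i^j-\bK_i^j=\binom ri\beta_j(\Delta)
-\binom{r-1}i\sum_{v\in V}\beta_{j-1}(\lk v).$$
Note also that
\begin{equation}\label{kernel}
\bK^j_i\geq\binom{r-1}{i}\sum_{v\in V}\dim_\kk\ker\iota^j_v,
\end{equation}
with equality if the singularities are homologically isolated. The following
result therefore contains Schenzel's formula and \cite[Theorem 4.2]{NS}.

\begin{theorem}\label{formula}
Let $\Delta$ be a $(d-1)$-dimensional complex with isolated singularities,
and let $\Theta$ be any l.s.o.p. Then for $0\leq i\leq d$,
\begin{multline*}
\dim_\kk\kk(\Delta,\Theta)_i=h_i(\Delta)+\bK_i^{i-1}\\
+\sum_{j=0}^{i-2}(-1)^{i-j}\left[\binom di\beta_j(\Delta)
-\binom{d-1}i\sum_{v\in V}\beta_{j-1}(\lk v)\right].
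\end{multline*}
\end{theorem}

The proofs in \cite{NS} divide by one linear form at a time. We instead treat
all of the forms at once through a double complex, as Adiprasito and Yashfe
\cite{AY} do for Buchsbaum complexes. Let $T\subseteq L$ be the truncation
given by $T^a=L^a$ for $a<d-1$, $T^{d-1}=\ker(L^{d-1}\to L^d)$ and $T^d=0$.
The only cohomology of $L/T$ is $H^d_\m(R)$, in degree $d$. By \eqref{RL}
there is thus an exact sequence of graded $S$-modules
\begin{equation}\label{les}
H_{q+d+1}(\Theta;H^d_\m(R))\to H_q(\Theta;T)\to H_q(\Theta;R)\to
H_{q+d}(\Theta;H^d_\m(R)).
\end{equation}

\begin{lemma}\label{truncation}
For all $r\geq d$, $q$ and $i$ we have
$\dim_\kk H_q(\Theta;T)_i=\bC_i^{i-q-1}+\bK_i^{i-q}$. Consequently, for
$0\le i\leq d$,
\begin{equation}\label{alt}
\sum_{q\geq1}(-1)^{q-1}\dim_\kk H_q(\Theta;T)_i
=\bK_i^{i-1}+\sum_{j=0}^{i-2}(-1)^{i-j}b_i^j.
\end{equation}
\end{lemma}

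\begin{proof}
The components $T_{-u}$ with $|s(u)|\leq1$ form a subcomplex $T'$ of
$S$-modules. Since the singularities are isolated, $T/T'$ is exact, and we
may replace $T$ by $T'$. Let $C=T_0$, and let $C_v$ be the component of $T$
in any nonzero degree supported on $v$. For $j\leq d-2$ we have
$H^{j+1}(C)=H^j_\emptyset(\Delta)$ and $H^{j+1}(C_v)=H^j_{\{v\}}(\Delta)$,
and there is no other cohomology. The degree $i$ part of $\ext E\otimes T'$
is the double complex
$$\cdots\to\bigoplus_v\ext^{i+2}E\otimes C_v\to
\bigoplus_v\ext^{i+1}E\otimes C_v\to\ext^iE\otimes C.$$
On the summand indexed by $v$, the displayed maps are contraction with $p_v$,
followed in the last step by the inclusion $C_v\subseteq C$.

Since $p_v\neq0$, contraction with $p_v$ is an exact differential on $\ext E$
whose kernel and image are $\ext E_v$. Hence the total complex is
quasi-isomorphic, up to a shift, to the mapping cone of
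$\bigoplus_v\ext^iE_v\otimes C_v\to\ext^iE\otimes C$. In the long exact
sequence of this cone, the cokernel on $H^{j+1}$ contributes in homological
degree $i-(j+1)$, and the kernel in homological degree $(i+1)-(j+1)$. This
proves the first assertion. The second follows by summation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
As $r=d$, both outer terms of \eqref{les} vanish for $q\geq1$. So
$H_q(\Theta;R)\cong H_q(\Theta;T)$ for $q\geq1$, and the theorem follows from
\eqref{euler} and \eqref{alt}.
\end{proof}

\begin{remark}
One should not expect a much simpler expression for $\bK^{i-1}_i$. Given a
graph $G$ without isolated vertices, enlarge each edge to a $(d-1)$-simplex
using $d-2$ new vertices. The resulting complex has isolated singularities.
In characteristic zero, $h_2'$ is the dimension of the stress space of a
generic embedding of its graph in $\mathbb R^{d-1}$ \cite{Lee}. The new
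vertices have degree $d-1$, so their edges carry no stress. Thus $\bK_2^1$
determines the rank of $G$ in the generic $(d-1)$-dimensional rigidity
matroid.
\end{remark}

\section{Homeomorphic complexes}\label{s:homeo}

We now allow arbitrary complexes. The main result of this section strengthens
\cite[Theorem 7.1]{NS} from PL homeomorphisms to all homeomorphisms, and
provides its converse.

\begin{theorem}\label{iff}
For a simplicial complex $\Delta$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Delta$ has isolated singularities;
\item[(ii)] $h'(\Gamma)-h(\Gamma)=h'(\Delta)-h(\Delta)$ for every complex
$\Gamma$ homeomorphic to $\Delta$;
\item[(iii)] $\sum_i(h'_i(\Gamma)-h_i(\Gamma))$ is bounded as $\Gamma$ ranges
over the subdivisions of $\Delta$.
\end{enumerate}
\end{theorem}

It is a consequence of the next two theorems.

\begin{theorem}\label{relative}
Let $\Delta$ and $\Gamma$ be complexes with a common subcomplex
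$\Sigma\ni\emptyset$ that contains the singular faces of both. Suppose that
some homeomorphism $\|\Delta\|\to\|\Gamma\|$ maps each face of $\Sigma$ onto
itself. Let $\Theta$ and $\Theta'$ be l.s.o.p.s for $\kk[\Delta]$ and
$\kk[\Gamma]$ with the same coefficients on the vertices of $\Sigma$. Then
$H_q(\Theta;\kk[\Delta])\cong H_q(\Theta';\kk[\Gamma])$ as graded vector
spaces for all $q\geq1$. In particular,
$h'(\Delta)-h(\Delta)=h'(\Gamma)-h(\Gamma)$.
\end{theorem}

\begin{proof}
The components $L_{-u}$ with $s(u)\in\Sigma$ form a subcomplex $L_\Sigma$ of
$S$-modules. As $\Sigma$ contains all singular faces, $L/L_\Sigma$ has
cohomology only in degree $d$. So $H_q(\Theta;L/L_\Sigma)=0$ for $q\geq1$,
and \eqref{RL} gives $H_q(\Theta;R)\cong H_q(\Theta;L_\Sigma)$ for $q\geq1$.

Let $X=\|\Delta\|$. For $\emptyset\neq F\in\Sigma$, let $U_F$ be the union of
the relative interiors of the faces of $\Sigma$ that contain $F$. We claim
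that $\|\cost F\|$ is a deformation retract of $X-U_F$. Given a point with
barycentric coordinates $(t_v)$, subtract $\tau\cdot\min_{v\in F}t_v$ from
each $t_v$ with $v\in F$, and rescale. For $0\leq\tau\leq1$ this is well
defined away from the barycenter of $F$, which lies in $U_F$. It fixes
$\|\cost F\|$, keeps each point in its open face while $\tau<1$, and ends in
$\|\cost F\|$. The claim follows.

Let $B_F$ be the singular cochain complex of $(X,X-U_F)$, and let
$B_\emptyset$ be the augmented singular cochain complex of $X$. For
$F\subseteq G$ we have $B_G\subseteq B_F$. Define a complex of $S$-modules $B$
in the same way as $L_\Sigma$, with $B_F$ in place of
$C^\bullet(\Delta,\cost F)$. After ordering $V$, restriction from singular to
simplicial cochains gives an $S$-linear map $B\to L_\Sigma$. By the claim it
is a quasi-isomorphism. Hence $H_q(\Theta;R)\cong H_q(\Theta;B)$ for $q\geq1$.

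The complex $B$ depends only on $X$ and the subsets $U_F$, which are preserved
by the given homeomorphism. The variables $x_v$ with $v\notin\Sigma$ act on
$B$ as zero. Thus $H_q(\Theta;B)$ is the same for $\Delta$ and $\Gamma$. The
last assertion follows from \eqref{euler}, since $\Theta$ and $\Theta'$ can be
chosen generic simultaneously.
\end{proof}

\begin{theorem}\label{count}
A $(d-1)$-dimensional complex has at most
$\binom{2d}{d}^{d+1}\sum_i(h_i'-h_i)$ singular faces.
\end{theorem}

\begin{proof}
Let $\Theta$ be a generic l.s.o.p., and put
$A=\kk[\theta_1,\dots,\theta_d]$, $c=\dim_\kk A_{\leq d}=\binom{2d}d$ and
$\epsilon=\sum_i(h_i'-h_i)$. Let $P_\bullet$ be the minimal graded free
resolution of $R$ over $A$, and let $Z_q$ be the image of $P_q\to P_{q-1}$.
We have $P_q\otimes_A\kk\cong H_q(\Theta;R)$. Since $\ext E\otimes L$ vanishes
in degrees above $d$, \eqref{RL} shows that the generators of $P_q$ have
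degrees in $[0,d]$. Moreover, $\rk Z_1=\rk P_0-\rk R=\epsilon$.

Projection onto $\rk Z_q$ suitable coordinates of $P_{q-1}$ is injective on
$Z_q$. Therefore
$$\rk Z_{q+1}\leq\rk P_q\leq\dim_\kk(Z_q)_{\leq d}\leq c\cdot\rk Z_q,$$
and so $\rk P_q\leq c^q\epsilon$ for $q\geq1$. By local duality,
$H^{d-q}_\m(R)_{-n}$ is dual to a subquotient of
$\mathrm{Hom}_A(P_q,A(-d))_n$. The bound on the degrees of the generators
gives
$$\sum_{n=0}^d\dim_\kk H^{d-q}_\m(R)_{-n}\leq c\cdot\rk P_q
\leq c^{q+1}\epsilon.$$
Each singular face $F$ contributes a nonzero summand to
$H^{d-q}_\m(R)_{-|F|}$ for some $1\leq q\leq d-1$. Summing over $q$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
Assume (i). A homeomorphism $\|\Delta\|\to\|\Gamma\|$ matches the singular
points. These are finite in number, so they are vertices of both complexes.
Theorem~\ref{relative} then gives (ii), and (ii) trivially implies (iii). If
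(i) fails, then $\Delta$ has a singular face of positive dimension. There are
subdivisions with arbitrarily many vertices in its relative interior, and all
of these vertices are singular. By Theorem~\ref{count}, (iii) fails.
\end{proof}

\section{Examples}\label{s:examples}

The question of \cite{MNS} concerns complexes with equal $f$-vectors, so
Theorem~\ref{iff} does not by itself answer it. The examples below do. Pure
complexes of dimension at most two and normal pseudomanifolds of dimension at
most three have isolated singularities, so neither example can be realized in
a lower dimension. We use the exact sequence
\begin{equation}\label{MV}
0\to\kk[\Gamma\cup\Gamma']\to\kk[\Gamma]\oplus\kk[\Gamma']\to
\kk[\Gamma\cap\Gamma']\to0.
\end{equation}

\begin{example}
Let $\Delta_j=B_j\cup B_j'$ for $j=1,2$, where the facets of these $3$-balls
are
$$\begin{array}{ll}
B_1:\ 1234,\,1245,\,1256,\,2345,\,2356,\,3456;&\quad B_1':\ 1278;\\
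B_2:\ 1235,\,1245,\,1345,\,2345;&\quad B_2':\ 1267,\,2678,\,2378.
\end{array}$$
The intersection $Q_j=B_j\cap B_j'$ is the edge $12$ for $j=1$, and the path
with edges $12$ and $23$ for $j=2$. Each $\Delta_j$ thus consists of two balls
glued along an arc in their boundaries, so $\Delta_1$ and $\Delta_2$ are
PL-homeomorphic. Both have $(f_0,f_1,f_2,f_3)=(8,20,20,7)$ and $h_2=2$.

Balls are Cohen--Macaulay, so \eqref{MV} gives
$H_q(\Theta;\kk[\Delta_j])\cong H_{q+1}(\Theta;\kk[Q_j])$ for $q\geq1$. In
degree two this vanishes for $q\geq2$, and for $q=1$ it is
$\ext^2\bigl(\bigcap_{v\in Q_j}E_v\bigr)$. For generic $\Theta$ the
intersection has dimension $2$ if $j=1$, and $1$ if $j=2$. By \eqref{euler},
$$h_2'(\Delta_1)=3\qquad\text{and}\qquad h_2'(\Delta_2)=2.$$
Taking cones gives examples in all higher dimensions.
\end{example}

\begin{example}
Let $M$ be a triangulated two-dimensional torus, $C_n$ the $n$-cycle, and
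$Y_n=C_n*M$. This is a normal $4$-pseudomanifold whose singular faces lie in
$C_n$. By the K\"unneth formula, the only nonzero local cohomology of
$\kk[Y_n]=\kk[C_n]\otimes\kk[M]$ below the top one is
$$H^4_\m(\kk[Y_n])\cong H^2_\m(\kk[C_n])\otimes H^1(M).$$
The sequence \eqref{les} holds for every complex. It gives
$H_q(\Theta;\kk[Y_n])\cong H_{q+4}(\Theta;H^4_\m(\kk[Y_n]))$ for $q\geq1$,
which vanishes for $q\geq2$. Since $H^2_\m(\kk[C_n])$ is the graded dual of
$\kk[C_n]$, the degree four part for $q=1$ is dual to two copies of
$(\kk[C_n]/\Theta\kk[C_n])_1$. Hence
$$h_4'(Y_n)-h_4(Y_n)=2\max(n-5,0).$$

Obtain $Z_n$ from $Y_n$ by five successive stellar subdivisions of facets,
chosen so that the five new vertices span a facet $\sigma$. By
Theorem~\ref{relative}, this does not change $h'-h$. Let $Z_m\#Z_n$ be the
connected sum along $\sigma$. By \eqref{MV}, gluing along $\sigma$ adds the
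groups $H_q(\Theta;-)$ for $q\geq1$. Removing $\sigma$ changes the face ring
only in degrees at least five. So $h_4'-h_4$ is additive, and
$$h_4'-h_4=2\ \text{ for }Z_4\#Z_6,\qquad h_4'-h_4=0\ \text{ for }Z_5\#Z_5.$$
These normal pseudomanifolds have the same $f$-vector, because $f(Z_n)$ is an
affine function of $n$. There are PL homeomorphisms between the $Y_n$ that are
linear on the facets being subdivided. Hence, if we make corresponding choices
in the two constructions, $Z_4\#Z_6$ and $Z_5\#Z_5$ are PL-homeomorphic.
\end{example}

\section{Lower bounds}\label{s:lower}

In the remaining sections $\Delta$ is a pseudomanifold with isolated
singularities, $d\geq4$, and $\Theta$ consists of $r=d+1$ generic linear
forms. The numbers $\bK^j_i$ and $b^j_i$ refer to this $\Theta$. They are
topological invariants of $\Delta$. Some of our results need the following
condition:
\begin{itemize}
\item[$(*)$] either $\operatorname{char}\kk=2$; or $\operatorname{char}\kk=0$,
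$\Delta$ is orientable over $\Z$, and its edge links are $\Z$-homology
spheres.
\end{itemize}

Novik and Swartz \cite[Theorem 4.9]{NS} proved the next inequality for
homologically isolated singularities, assuming when $d=4$ that there are at
most five of them. In that setting equality holds in \eqref{kernel}, and their
bound agrees with ours.

\begin{theorem}\label{LBT}
If $d\geq5$, then every $(d-1)$-dimensional pseudomanifold $\Delta$ with
isolated singularities satisfies
\begin{multline*}
g_2(\Delta)\geq\binom{d+1}2\bigl[\beta_{d-2}(\Delta)-\beta_{d-1}(\Delta)+1\bigr]
+\bK^{d-2}_{d-1}\\
-d\sum_{v\in V}\bigl[\beta_{d-3}(\lk v)-\beta_{d-2}(\lk v)+1\bigr].
\end{multline*}
This also holds for $d=4$ if at most five vertex links are not spheres, or if
the singularities are homologically isolated and $(*)$ holds.
\end{theorem}

For the higher $g$-numbers, define
$$\tilde g_i=g_i-\bK_i^i+\sum_{j=0}^{i-1}(-1)^{i-j}b_i^j
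\qquad(0\leq i\leq d/2).$$
For manifolds these are the $\tilde g$-numbers of Murai and Nevo \cite{MN}.
They showed, assuming the weak Lefschetz property of the links, that these
numbers form an M-sequence, that is, the Hilbert function of a standard graded
algebra. This was extended in \cite{NS2} to the complexes with one singular
vertex obtained by coning off the boundary of a manifold.

\begin{theorem}\label{M}
Let $\Delta$ be a $(d-1)$-dimensional pseudomanifold with isolated
singularities. Then $(\tilde g_0,\dots,\tilde g_s)$ is an M-sequence in each
of the following cases:
\begin{enumerate}
\item[(a)] $s<d/2$ and $s\leq2$;
\item[(b)] $s<d/2$ and $(*)$ holds;
\item[(c)] $s=d/2$, $(*)$ holds, and the singularities are homologically
isolated.
\end{enumerate}
\end{theorem}

For instance, if $d\geq5$ and $\Delta$ and its vertex links are connected,
then $g_2\geq\binom{d+1}2\beta_1(\Delta)+\bK^2_2$ over every field. For these
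complexes this refines Murai's bound $g_2\geq\binom{d+1}2\beta_1(\Delta)$
\cite{Mu2}.

Let $\Omega$ be the graded dual of $H^d_\m(R)$. Thus
$\Omega_u=H_{d-1}(\Delta,\cost s(u))$ for $u\in\N^V$, and multiplication by a
variable is the natural map. Both theorems rest on the following lemma.

\begin{lemma}\label{vanish}
Let $N=R$ or $N=\Omega$. In each case of Theorem \ref{M} we have
$(N/\Theta N)_{d+1-i}=0$ for $0\leq i\leq s$.
\end{lemma}

\begin{proof}[Proof in case {\rm(a)}]
Write $N_G$ for the component of $N$ in the squarefree degree with support
$G$. We first note that $(N/\Theta N)_m$ is spanned by the images of the $N_G$
with $|G|=m$. Indeed, if $u_v\geq2$, then every element of $N_u$ is $x_vn$ for
some homogeneous $n$ with support $s(u)$. The span of $\Theta$ contains a form
$x_v+\sum_{w\notin s(u)}c_wx_w$. So $x_vn$ is congruent to a combination of
elements with larger support. This proves the assertion, and also the lemma
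for $i=0$.

Let $1\leq i<d/2$ and $|G|=d+1-i$. Choose $F\subseteq G$ with
$|F|=d+1-2i\geq2$. Then $\lk F$ is a homology sphere of dimension $2i-2$, and
its fundamental cycle involves all of its facets. Hence $N_F$ is
one-dimensional, and the submodule it generates contains $N_G$. This submodule
is a shifted quotient of $\kk[\st F]$. It therefore suffices to show that
$\kk[\st F]/\Theta\kk[\st F]$ vanishes in degree $i$. Eliminating the
variables in $F$ identifies this ring with the quotient of $\kk[\lk F]$ by
$2i$ generic linear forms. The required vanishing is thus the weak Lefschetz
property of $\lk F$. It is clear for $i=1$. For $i=2$ the link is a
$2$-sphere, and the property holds over every infinite field \cite{Mu1, Wh}.
\end{proof}

Cases (b) and (c) are proved in Section~\ref{s:middle}. The argument above
also gives the conclusion of (b) over any field for which the relevant links
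have the weak Lefschetz property.

\begin{proof}[Proof of Theorem \ref{M}]
We have $H_p(\Theta;H^d_\m(R))=0$ for $p>d+1$. The space
$H_{d+1}(\Theta;H^d_\m(R))_i$ is dual to $(\Omega/\Theta\Omega)_{d+1-i}$, so
it vanishes for $i\leq s$. By \eqref{les}, in degrees $i\leq s$ the map
$H_q(\Theta;T)\to H_q(\Theta;R)$ is bijective for $q\geq1$ and injective for
$q=0$. Its image for $q=0$ is an ideal of $R/\Theta R$. By \eqref{euler} and
Lemma~\ref{truncation}, the quotient by this ideal has dimension
$$g_i-\sum_{q\geq0}(-1)^q\dim_\kk H_q(\Theta;T)_i=\tilde g_i$$
in each degree $i\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LBT}]
We have $(R/\Theta R)_{d-1}=0$. This follows from Lemma~\ref{vanish}, except
when $d=4$ and at most five links are not spheres, in which case it is
\cite[Lemma 6.2]{NS}. By \eqref{les}, the map
$H_q(\Theta;T)\to H_q(\Theta;R)$ is injective for $q=1$ and bijective for
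$q\geq2$. So \eqref{euler} and \eqref{alt} give
\begin{align*}
h_{d-2}-h_{d-1}&\geq\bK^{d-2}_{d-1}+\sum_{j=0}^{d-3}(-1)^{d-1-j}b^j_{d-1}\\
&=\bK^{d-2}_{d-1}+\binom{d+1}2\bigl[(-1)^{d-1}\tilde\chi(\Delta)
-\beta_{d-1}(\Delta)+\beta_{d-2}(\Delta)\bigr]\\
&\qquad-d\sum_v\bigl[(-1)^d\tilde\chi(\lk v)-\beta_{d-2}(\lk v)
+\beta_{d-3}(\lk v)\bigr].
\end{align*}
On the other hand, the Dehn--Sommerville relations of \cite[Theorem 3.1]{NS}
give
$$h_{d-2}-h_{d-1}=g_2-\binom{d+1}2\bigl[1+(-1)^d\tilde\chi(\Delta)\bigr]
+d\sum_v\bigl[1+(-1)^{d-1}\tilde\chi(\lk v)\bigr].$$
Comparing the two formulas completes the proof.
\end{proof}

\begin{remark}
Both theorems fail for $d=4$ if nothing is assumed about the singularities.
The eight-vertex complex $N_1$ of \cite[Section 6]{NS} has $g_2=6$,
$\beta_1=0$, $\beta_2=8$ and $\beta_3=1$, and all of its vertex links are
tori. The right-hand side in Theorem~\ref{LBT} is at least $80-64=16$.
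Likewise $\bK_2^2\geq96-80$, so $\tilde g_2<0$.

For homologically isolated singularities Theorem~\ref{LBT} is sharp for every
number $n$ of singular points. The complex $N_4$ of the same section is a
solid torus with its boundary coned off, and it has $g_2=6$. Subdivide some
facets and form a connected sum of $n$ copies, away from the singular
vertices. Then both sides of the inequality equal $6n$.
\end{remark}

\section{The middle degree}\label{s:middle}

It remains to prove Lemma~\ref{vanish} under condition $(*)$. Case (b) also
follows from the Lefschetz theorems for spheres \cite{Ad, PP, APP, KX}. The
new case is (c), but our argument covers both. The idea of differentiating in
characteristic two with respect to the coefficients of $\Theta$ is due to
Papadakis and Petrotou \cite{PP}. Reduction from characteristic zero to two is
used in \cite{KX}. We combine these with the classical deleted join method of
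van Kampen and Flores (see \cite{Mat}).

\subsection{Deleted joins}
Here chains are augmented and have coefficients in an $\F_2$-vector space. Let
$\Gamma$ be a complex with ordered vertices. The faces of $\Gamma*\Gamma$ are
the pairs $(G,H)$ of possibly empty faces of $\Gamma$. The disjoint pairs form
the \emph{deleted join} $J(\Gamma)$. Let $t$ be the involution
$(G,H)\mapsto(H,G)$.

Define a cochain $\alpha_k$ as follows. Its value on $(G,H)$ is $1$ if $G$ and
$H$ are disjoint, $|G|+|H|=k$, and the elements of $G\cup H$ in increasing
order belong alternately to $G$ and $H$, starting with $G$. All other values
are $0$. We set $\alpha_0(\emptyset,\emptyset)=1$. On $J(\Gamma)$ we have Ky
Fan's identity \cite{Fan}
\begin{equation}\label{fan}
\alpha_{k-1}\circ\partial=\alpha_k\circ(1+t)\qquad(k\geq1).
\end{equation}
To see this, count the ways to delete a letter from a two-letter word so as to
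leave an alternating word with a prescribed first letter. There is one way if
the word alternates, and there are zero or two otherwise.

\begin{lemma}\label{join}
Let $\Gamma$ be an $\ell$-dimensional $\F_2$-homology sphere.
\begin{enumerate}
\item The inclusion $H\mapsto(\emptyset,H)$ of $\Gamma$ in $J(\Gamma)$ is an
isomorphism on reduced homology.
\item If $z$ is a $t$-invariant boundary in $J(\Gamma)$ of dimension
$k-1\geq\ell$, then $\alpha_k(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter the relative chain complex by $|G|$. The graded pieces are sums of
augmented chain complexes of the subcomplexes of $\Gamma$ induced on the
complements of nonempty faces $G$. These are acyclic by Alexander duality,
which proves Part 1.

For Part 2, write $z=\partial y$. Then $z^+=(1+t)y$ is an invariant cycle, and
$\alpha_k(z)=\alpha_{k+1}(z^+)$ by \eqref{fan}. Since $z^+$ has dimension
greater than $\ell$, it is again a boundary. Iterating, we eventually exceed
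the dimension of $J(\Gamma)$ and reach the zero chain.
\end{proof}

\subsection{Stresses}
Assume $(*)$, let $1\leq i\leq d/2$, and put $m=d+1-i\geq3$. Suppose that
$(N/\Theta N)_m\neq0$ for generic $\Theta$. This is a rank condition defined
over the prime field. We may therefore take the coefficients of $\Theta$ to be
indeterminates $\mathbf a$ over that field.

By $(*)$, $\Delta$ has a fundamental cycle. Its restrictions identify the
submodules of $R$ and $\Omega$ spanned by the degrees $u$ with $|s(u)|\geq2$.
So in either case a nonzero functional on $(N/\Theta N)_m$ gives scalars
$\lambda_G$, indexed by the faces with $|G|=m$. They are not all zero, by the
first paragraph of the proof of Lemma~\ref{vanish}(a).

Let $H$ be a face with $|H|=m-1\geq2$. Multiply $N_H$ by the forms in the span
of $\Theta$ that involve no variable of $H$. This shows that
$\sum_{w\in\lk H}\lambda_{H\cup w}\,p_w$ lies in the span of the $p_v$,
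$v\in H$. Writing $p_G=\bigwedge_{v\in G}p_v$, we conclude that
\begin{equation}\label{stress}
\sum_{|G|=m}\lambda_G\,p_G\otimes G
\end{equation}
is a simplicial cycle with coefficients in $\ext^mE^*$. This is the
description of stresses used in skeletal rigidity \cite{TWW}. In
characteristic zero, scale so that the $\lambda_G$ lie in $\Z[\mathbf a]$ and
are not all divisible by $2$, and reduce modulo $2$. In both cases we obtain a
nonzero cycle \eqref{stress} with $p_v\in W:=\F_2(\mathbf a)^{d+1}$.

Call a face $F$ \emph{active} if it lies in some $G$ with $\lambda_G\neq0$.
For such an $F$, let $n=m-|F|$ and $W_F=W/\langle p_v:v\in F\rangle$. Then
$$y^F=\sum_{G\in\lk F,\ |G|=n}\lambda_{F\cup G}\,p_G\otimes G$$
is a cycle of $\lk F$ with coefficients in $\ext^nW_F$. We form joins of such
chains by multiplying coefficients in the commutative algebra $\ext W_F$.
Since $p_G\wedge p_H=0$ whenever $G$ and $H$ meet, $z^F:=y^F*y^F$ is a
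$t$-invariant cycle in $J(\lk F)$.

For a vertex $w\in\lk F$ and a standard basis vector $e$ of $W$, let
$D=D_{w,e}$ be the partial derivative with $Dp_w=e$ and $Dp_v=0$ for $v\ne w$.
It acts as a derivation on $\ext W_F$ and commutes with $\partial$. Thus
$Dy^F*y^F$ is a cycle. Write it as $z'+z''$, where $z'$ is the part supported
on $J(\lk F)$. If $G$ and $H$ meet, then
$D(\lambda_{F\cup G}\,p_G)\wedge p_H$ vanishes unless $G\cap H=\{w\}$. Hence
\begin{equation}\label{defect}
z''=e\wedge p_w\wedge\sum_{(G,H)}z^{F\cup w}_{(G,H)}\otimes(G\cup w,H\cup w),
\end{equation}
where $z^{F\cup w}_{(G,H)}$ is the coefficient of $(G,H)$ in $z^{F\cup w}$.

We will use the following observation. If
$0\neq\xi\in\ext^{2n-2}W_{F\cup w}$ and $2n\leq\dim W_F$, then
$e\wedge p_w\wedge\xi\neq0$ in $\ext^{2n}W_F$ for some basis vector $e$.

\begin{lemma}\label{nonzero}
If $F$ is active and $2n\leq d+1-|F|$, then $\alpha_{2n}(z^F)\neq0$.
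\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the value is $\lambda_F^2\neq0$. For
$n\geq1$, let $w$ be the least vertex of $\lk F$ such that $F\cup w$ is
active, and let $D=D_{w,e}$. By the Leibniz rule, \eqref{fan}, and the
equality $\partial z'=\partial z''$,
$$D\alpha_{2n}(z^F)=\alpha_{2n}((1+t)z')=\alpha_{2n-1}(\partial z'').$$
The only disjoint pairs in the boundary of $(G\cup w,H\cup w)$ are
$(G,H\cup w)$ and $(G\cup w,H)$. In every nonzero term of \eqref{defect}, $w$
precedes all vertices of $G\cup H$. So $\alpha_{2n-1}$ is zero on the first
pair and equals $\alpha_{2n-2}(H,G)$ on the second. As $z^{F\cup w}$ is
$t$-invariant,
$$D\alpha_{2n}(z^F)=e\wedge p_w\wedge\alpha_{2n-2}(z^{F\cup w}).$$
By induction and the observation above, this is nonzero for some $e$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Lemma \ref{vanish} in cases {\rm(b)} and {\rm(c)}]
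We keep the notation above and derive a contradiction. Suppose first that
$i<d/2$. Choose an active face $F$ with $|F|=d+1-2i\geq2$, so that $n=i$. Its
link is a homology sphere of dimension $2i-2$, while $z^F$ has dimension
$2i-1$. By Lemma~\ref{join}, $z^F$ is a boundary and $\alpha_{2i}(z^F)=0$.
This contradicts Lemma~\ref{nonzero}.

Now let $d=2i$, and assume that the singularities are homologically isolated.
Remove small conical neighborhoods of the vertices from $\|\Delta\|$. What
remains is a compact $\kk$-orientable homology manifold $M$ of dimension
$2i-1$, whose boundary is the disjoint union of the vertex links. The image of
$$H_i(\Delta)\to\bigoplus_vH_i(\Delta,\cost v)\cong
\bigoplus_vH_{i-1}(\lk v)=H_{i-1}(\partial M)$$
is the kernel of $H_{i-1}(\partial M)\to H_{i-1}(M)$. By Poincar\'e--Lefschetz
duality, the intersection form of $\partial M$ vanishes on it. Homological
isolation says, dually, that this image is the direct sum of its projections
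to the spaces $H_{i-1}(\lk v)$. So the intersection form of $\lk v$ vanishes
on the image of $H_i(\Delta)$.

Let $I_v\subseteq H_{i-1}(\lk v;\F_2)$ be the image of $H_i(\Delta;\F_2)$ if
$\operatorname{char}\kk=2$, and of $H_i(\Delta;\Z)$ if
$\operatorname{char}\kk=0$. In both cases the mod $2$ intersection form
vanishes on $I_v$.

Choose an active edge $\{v,w\}$, and put $Y=\lk v$, $\Gamma=\lk\{v,w\}$ and
$D=D_{w,e}$. The cycle $p_v\wedge y^{v}$ is the image of \eqref{stress} in the
chains of $Y$. Hence the class of $y^v$ lies in
$\ext^iW_v\otimes_{\F_2}I_v$. Since $D$ acts only on the coefficients, the
class of $Dy^v$ lies there too. The intersection number of $Dy^v$ and $y^v$ is
therefore zero.

The Poincar\'e dual of the diagonal of $Y\times Y$ vanishes on the complement
of the diagonal. So it is represented by a cellular $\F_2$-cocycle $c$ with
$c(G\times H)=0$ whenever $G\cap H=\emptyset$. Its value on a product of two
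cycles is their intersection number. Define a cochain on $J(\Gamma)$, of
dimension $2i-3=\dim\Gamma$, by
$$c_w(G,H)=c\bigl((G\cup w)\times(H\cup w)\bigr).$$
By \eqref{defect},
$$0=c(Dy^v\times y^v)=e\wedge p_w\wedge c_w(z^{\{v,w\}})
\quad\text{in }\ext^{2i}W_v$$
for every $e$. As $\dim W_v=2i$, it follows that $c_w(z^{\{v,w\}})=0$.

Deleting $w$ from one factor of $(G\cup w)\times(H\cup w)$ produces a disjoint
pair, on which $c$ vanishes. Thus $c_w$ is a cocycle. Its value on
$(\emptyset,[\Gamma])$ is $c(w\times[Y])=1$. By Lemma~\ref{join}(1), $c_w$ is
injective on the homology of $J(\Gamma)$ in dimension $2i-3$, so
$z^{\{v,w\}}$ is a boundary. Lemma~\ref{join}(2) now gives
$\alpha_{2i-2}(z^{\{v,w\}})=0$, again contradicting Lemma~\ref{nonzero}.
\end{proof}

\end{document}
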